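\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cC}{\mathcal{C}}
\def\pa{\partial}
\def\eps{\varepsilon}

\title{Existence and non-existence of bounded solutions for a frictionless oscillator under the Landesman--Lazer condition\footnote{
2020 \emph{AMS Subject Classification.} Primary: 34C11; secondary: 34B15, 37E40, 93B05.\hfill\break
\emph{Key words.} Landesman--Lazer condition, Nehari method, isochronous annuli, Abel equation, controllability.}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

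\begin{abstract}
We ask whether the Landesman--Lazer condition forces $\ddot u+g(u)=p(t)$, with $g$ bounded, to have a solution bounded on the real line. We prove that it does, for an arbitrary continuous $p$, when $g$ is locally of bounded variation and $g'(s)\le C/|s|$ at infinity. In general it does not: there are a smooth, bounded, strictly increasing $g$ and a smooth $p$ vanishing at infinity for which the condition holds and every solution is unbounded. Hence the theorems of Ahmad and Ortega for the damped equation are false without friction.
\end{abstract}

\section{Introduction}

We study the forced oscillator
\begin{equation}\label{eq}
\ddot u+g(u)=p(t),
\end{equation}
where $g$ and $p$ are continuous on $\R$ and $g$ has finite limits $g_\pm=g(\pm\infty)$. A solution is called \emph{bounded} if $u,\dot u\in L^\infty(\R)$. The lower and upper averages of $p$ are
\[
A_L(p)=\liminf_{t-s\to+\infty}\frac1{t-s}\int_s^tp,\qquad A_U(p)=\limsup_{t-s\to+\infty}\frac1{t-s}\int_s^tp,
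\]
and the question is whether the Landesman--Lazer condition
\begin{equation}\tag{LL}\label{LL}
g_-<A_L(p)\le A_U(p)<g_+
\end{equation}
yields a bounded solution. Our first result gives a positive answer under the following one-sided assumption, in which $g'$ is the distributional derivative:
\begin{equation}\tag{h}\label{h}
g\in BV_{\rm loc}(\R),\qquad g'(s)\le C_0/|s|\ \text{ for }|s|>R,\ \text{ with some }C_0,R>0.
\end{equation}

\begin{theorem}\label{thm:yes}
If \eqref{h} and \eqref{LL} hold, then \eqref{eq} has bounded solutions of arbitrarily large $L^\infty$-norm. If in addition $g_-<g(s)<g_+$ for all $s$, then \eqref{LL} is also necessary for the existence of a bounded solution.
\end{theorem}

The second result shows that \eqref{h} cannot be omitted, even for smooth monotone $g$ and small $p$.

\begin{theorem}\label{thm:no}
For every $\eps>0$ there exist $g,p\in\cC^\infty(\R)$ such that
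\begin{itemize}
\item $g$ is strictly increasing, $g(0)=0$ and $1\le\pm g_\pm\le3/2$;
\item $\|p\|_\infty\le\eps$ and $p(t)\to0$ as $|t|\to\infty$, so that $A_L(p)=A_U(p)=0$;
\item every solution of \eqref{eq} satisfies $\sup_\R|u|=+\infty$.
\end{itemize}
\end{theorem}

For periodic $p$, condition \eqref{LL} goes back to Lazer \cite{La}. Suppose that $g_-<g<g_+$ and that a non-zero linear friction is added to \eqref{eq}. Then \eqref{LL} characterizes the existence of bounded solutions, whatever the shape of $g$. This was proved by Ahmad \cite{Ah} when $p$ has an asymptotic average, and by Ortega \cite{Or} for every continuous $p$; the formulation through $A_L$ and $A_U$ is that of \cite{OrTi}. Without friction, Mawhin and Ward \cite{MaWa} considered the case $g_-\ge g_+$, and Ortega and Verzini \cite{OrVe} the sublinear powers.

The closest work is that of Soave and Verzini \cite{SoVe}. They record the frictionless problem as open, and solve it when $g\in\cC^2$ is increasing with exactly one inflection point and $p$ is bounded and has an asymptotic average. We know of no later improvement. Their $g$ satisfies \eqref{h}, because a bounded increasing function which is concave on a half-line has $g'(s)=O(1/s)$ there. Thus Theorem \ref{thm:yes} contains their main theorem. It needs no monotonicity, convexity or differentiability of $g$, and it reaches Ortega's full class of forcing terms. For instance it applies to
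\[
\ddot u+\arctan u=\sin\log(1+t^2)+t\cos t^2,
\]
whose right hand side is unbounded and has no average. Theorem \ref{thm:no} answers the general question in the negative: its $g$ and $p$ meet all the assumptions of \cite{SoVe} except the one on inflection points. We do not determine the optimal growth of $g'$ in \eqref{h}, nor whether a counterexample can have almost periodic $p$.

The proof of Theorem \ref{thm:yes} follows the dual Nehari method of \cite{OrVe,SoVe}, which glues arcs of alternate signs by optimizing the position of their zeros; see \cite{KuOr} for the version for twist maps. We obtain the arcs by shooting (Section \ref{sec:arcs}), and their non-degeneracy from a direct estimate (Section \ref{sec:nondeg}). In Section \ref{sec:glue} we leave the number of zeros free and charge a price for each of them. Then only the order of magnitude of the action matters, and $p$ need not have an average.

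The proof of Theorem \ref{thm:no} has two parts. In Sections \ref{sec:period} and \ref{sec:g} we construct $g$ so that, for every large $a$, there is a small constant $c$ for which $\ddot u+g(u)=c$ is isochronous near the orbit enclosing area $a$. In Section \ref{sec:p} we show that a small resonant forcing can reproduce any Hamiltonian deformation of such an annulus. Passing adiabatically from one annulus to the next, we move larger and larger discs off themselves. The link between isochrony and nonlinear resonance is studied in \cite{OrRo,Ro}. The approximation of diffeomorphisms by iterated brackets comes from geometric control theory, see \cite{AgCa,KPS}.

\section{Preliminaries}\label{sec:prel}

The necessity in Theorem \ref{thm:yes} is well known. For a bounded solution,
\[
\frac1{t-s}\int_s^tp=\frac{\dot u(t)-\dot u(s)}{t-s}+\frac1{t-s}\int_s^tg(u),
\]
and $g(u)$ stays in a compact subset of $(g_-,g_+)$.

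Now assume \eqref{h} and \eqref{LL}. As in \cite{Or,OrTi}, for $T$ large we set
\[
q(t)=\frac1T\int_t^{t+T}p,\qquad P(t)=-\frac1T\int_0^T\!\!\int_t^{t+s}p(\sigma)\,d\sigma\,ds .
\]
Then $p=q+\dot P$, and $q$ takes values in a compact subset of $(g_-,g_+)$. Moreover $P$ is bounded, because $\int_t^{t+s}p=\int_t^{t+s+T}p-\int_{t+s}^{t+s+T}p$. Enlarging $R$, we find $\delta,K>0$ such that
\begin{equation}\label{sign}
|g(s)-q(t)|\le K\ \text{ for all }s,t,\qquad \pm\bigl(g(s)-q(t)\bigr)\ge\delta\ \text{ for }\pm s\ge R .
\end{equation}
The existence part of Theorem \ref{thm:yes} is contained in the following statement.

\begin{theorem}\label{thm:quant}
There exist $C,\mu_0>0$ such that, for every $\mu\ge\mu_0$, equation \eqref{eq} has a solution with $\|u\|_\infty\le C\mu^2$ and $\|\dot u\|_\infty\le C\mu$ which, in every interval of length $C\mu$, takes both the values $\pm\mu^2/C$.
\end{theorem}

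In Sections \ref{sec:arcs}--\ref{sec:glue} the constants, including those implicit in $O(\cdot)$ and $\asymp$, depend only on $\delta$, $K$, $R$, $C_0$, $\|g\|_\infty$, $\|P\|_\infty$, the variation of $g$ on $[-R,R]$, and the rate at which $g$ tends to $g_\pm$. After enlarging $R$ and $C_0$, these data are uniform along a sequence of mollifications of $g$. For solutions obeying the above bounds, $u$ and $\dot u-P$ are equi-Lipschitz, so the Ascoli--Arzel\`a theorem allows us to pass to the limit. We may therefore assume $g\in\cC^1$. We denote by $G$ the primitive of $g$ with $G(0)=0$.

\section{One-signed solutions on large intervals}\label{sec:arcs}

Let $u$ solve \eqref{eq} with $u(a)=0$, $\dot u(a)=\xi>0$. Negative arcs are reduced to this case by changing $u$, $g(s)$, $p$ into $-u$, $-g(-s)$, $-p$.

\begin{lemma}\label{lem:arc}
For $\xi$ large, uniformly in $a$, the solution has a first zero $b>a$, and
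\[
\ell:=b-a\asymp\xi\asymp-\dot u(b),\qquad u(t)\asymp(t-a)(b-t)\ \text{ on }(a,b).
\]
On $[a,b]$ we have $\dot u=V+O(1)$, where $-K\le\dot V\le-\delta$. The subset of $[a,b]$ where $u\le R$ consists of two intervals of length $O(1/\ell)$, on which $|\dot u|\asymp\ell$.
\end{lemma}

\begin{proof}
The function $v=\dot u-P$ satisfies $\dot v=q-g(u)$, so $|\dot v|\le K$. Hence $u$ reaches $R$ at a time $a'=a+O(1/\xi)$, with $v(a')=\xi+O(1)$. As long as $u\ge R$, \eqref{sign} gives
\[
\xi s-\tfrac K2s^2-O(s)\le u(a'+s)-R\le\xi s-\tfrac\delta2s^2+O(s).
\]
So $u$ returns to $R$ at a time $b'$ with $b'-a'\asymp\xi$. From $\int_{a'}^{b'}(v+P)=0$ and $v(t)\ge v(b')+\delta(b'-t)$ we get $-v(b')\ge\delta(b'-a')/2-O(1)$. Thus $-v(b')\asymp\xi$, and $u$ vanishes at a time $b=b'+O(1/\xi)$.

Take $V(t)=v(a)+\int_a^t\min\{\dot v,-\delta\}$. Then $u$ is the sum of two functions vanishing at $a$ and $b$, one with second derivative in $[-K,-\delta]$ and the other with Lipschitz constant $O(1)$. This gives the estimate for $u$.
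\end{proof}

\section{Non-degeneracy and differentiability of the action}\label{sec:nondeg}

\begin{proposition}\label{prop:nondeg}
For $\xi$ large, $\int_a^bg'(u)\psi^2\le\frac12\int_a^b\dot\psi^2$ for every $\psi\in H_0^1(a,b)$.
\end{proposition}

\begin{proof}
Let $\int\dot\psi^2=1$, so that $\psi^2(t)\le\min\{t-a,b-t\}$. Where $u\le R$ we have $\psi^2=O(1/\ell)$ and $\int|g'(u)|\,dt=O(1/\ell)$, so this set contributes $O(\ell^{-2})$. Where $u>R$, \eqref{h} and Lemma \ref{lem:arc} give $g'(u)\psi^2\le C/\ell$. Let $t_*$ be the zero of $V$. We fix $\eta>0$ so small that the points with $u>R$ lying within $\eta\ell$ of $\{a,t_*,b\}$ contribute at most $1/4$.

There remain at most two intervals. On each of them, with constants now depending on $\eta$, we have $|V|\asymp|\dot u|\asymp\ell$ and $u\asymp\ell^2$. Since $|g'(s)|\le2C_0/s-g'(s)$, the variation of $g$ over the range of $u$ is $O(1)$, whence $\int|g'(u)|\,dt=O(1/\ell)$. Write
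\[
g'(u)\psi^2=\frac{\psi^2}V\,\frac d{dt}\bigl(g(u)-g_+\bigr)+g'(u)\psi^2\,\frac{V-\dot u}V .
\]
The integral of the last term is $O(1/\ell)$. The function $\psi^2/V$ has supremum and total variation $O(1)$, because $\int|\psi\dot\psi|\le\ell$ and $|\dot V|\le K$. Integrating by parts, the first term contributes $O(\sup|g(u)-g_+|)$, which tends to $0$ as $\ell\to\infty$.
\end{proof}

\begin{proposition}\label{prop:action}
There exist $L,\kappa\ge1$ such that, for $\ell=b-a\ge L$, there are a positive and a negative arc $u_\pm(\cdot\,;a,b)$ as in Lemma \ref{lem:arc}, vanishing at $a$ and $b$. The functions
\[
h^\pm(a,b)=\int_a^b\Bigl[G(u_\pm)-pu_\pm-\tfrac12\dot u_\pm^2\Bigr]dt
\]
are of class $\cC^1$, with $\pa_ah^\pm=-\frac12\dot u_\pm^2(a)$ and $\pa_bh^\pm=\frac12\dot u_\pm^2(b)$. Moreover
\begin{equation}\label{hbounds}
-\pa_ah^\pm,\ \pa_bh^\pm\in[\ell^2/\kappa,\kappa\ell^2],\qquad h^\pm\in[\ell^3/\kappa,\kappa\ell^3].
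\end{equation}
\end{proposition}

\begin{proof}
The function $\psi=\pa u/\pa\xi$ solves $\ddot\psi+g'(u)\psi=0$, with $\psi(a)=0$ and $\dot\psi(a)=1$. It has no zero in $(a,b]$: otherwise, extended by $0$ after that zero, it would contradict Proposition \ref{prop:nondeg}. Hence $\pa b/\pa\xi=-\psi(b)/\dot u(b)>0$. Since $b-a\asymp\xi$, the slope $\xi$ is a $\cC^1$ function of $(a,b)$ for $b-a\ge L_0$, with $L_0$ large.

To obtain the derivatives of $h^+$, differentiate under the integral sign, integrate by parts, and use $\pa_bu=-\dot u$ at $t=b$ and $\pa_au=-\dot u$ at $t=a$. Lemma \ref{lem:arc} bounds these derivatives. Finally $h^+(a,a+L_0)=O(1)$, because $\int pu=\int(qu-P\dot u)$. Integrating $\pa_bh^+$ gives the last bound, for $L$ large.
\end{proof}

\section{Sign-changing solutions}\label{sec:glue}

\begin{proof}[Proof of Theorem \ref{thm:quant}]
Let $\mu\ge L$, and let $n$ be large with respect to $\mu$. Consider all partitions $-n=t_0<\dots<t_k=n$, with $k$ arbitrary, whose lengths $\ell_i=t_{i+1}-t_i$ are at least $L$. By compactness, one of them minimizes
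\[
\sum_{i=0}^{k-1}h^{\sigma(i)}(t_i,t_{i+1})+k\mu^3,
\]
where $\sigma(i)$ is the sign of $(-1)^i$. We claim that $\ell_i\asymp\mu$ for every $i$. We compare with partitions in which the signs of the unaffected intervals do not change.

Fix an odd $N$ with $N^2\ge2\kappa^2$. If $\ell_i\ge NL$, we can cut this interval into $N$ equal parts. Minimality and \eqref{hbounds} give $\ell_i^3/\kappa\le\kappa\ell_i^3/N^2+N\mu^3$. In all cases, then, $\ell_i\le C\mu$; in particular $k\ge3$.

If $\ell_i>L$ and $i\ge1$, we can move $t_i$ to the right. Therefore
\[
\pa_bh^{\sigma(i-1)}(t_{i-1},t_i)+\pa_ah^{\sigma(i)}(t_i,t_{i+1})\ge0,
\]
and $\ell_i\le\kappa\ell_{i-1}$. This inequality is trivial if $\ell_i=L$. In the same way $\ell_{i-1}\le\kappa\ell_i$. So the $i$-th interval belongs to a block of three consecutive intervals of total length at most $3\kappa^2\ell_i$. Merging them, we find $2\mu^3\le\kappa(3\kappa^2\ell_i)^3$, and the claim follows.

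For $\mu$ large no constraint $\ell_i\ge L$ is active, so the derivative with respect to each interior $t_i$ vanishes. By Proposition \ref{prop:action}, the two arcs meeting at $t_i$ have the same slope there. They thus form a solution on $[-n,n]$, which Lemma \ref{lem:arc} estimates independently of $n$. We conclude by letting $n\to\infty$ along a subsequence.
\end{proof}

\section{The period function}\label{sec:period}

We turn to Theorem \ref{thm:no}, and first study the equation
\begin{equation}\label{aut}
\ddot u+g(u)=c,\qquad|c|\le1/10 .
\end{equation}
From now on $g$ is non-decreasing and locally Lipschitz, $g(0)=0$, and
\begin{equation}\label{norm}
g(u)=u,\quad G(u)=u^2/2\qquad\text{for }1/2\le|u|\le1 .
\end{equation}
An orbit of \eqref{aut} with turning points $x\le-1/2$ and $y\ge1/2$ has energy $E=G(x)-cx=G(y)-cy$ and speed $v(u)=\sqrt{2(E-G(u)+cu)}$. Put $m(r)=\frac1r\int_{y-r}^yg$. For $0<r\le y$ we have $v(y-r)^2=2r(m(r)-c)$ and $m(r)-c\ge3/20$. Differentiating the travel time $\int_0^ydr/v(y-r)$ and its analogue on the left, we find that the period $\tau$ satisfies $\frac12\pa\tau/\pa E=\cT:=\cT_++\cT_-$, where
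\begin{equation}\label{twist}
\begin{split}
\cT_+&=\frac1{g(y)-c}\Bigl[\frac1{v(0)}-\int_0^y\frac{g(y)-g(u)}{v(u)^3}\,du\Bigr],\\
\cT_-&=\frac1{c-g(x)}\Bigl[\frac1{v(0)}-\int_x^0\frac{g(u)-g(x)}{v(u)^3}\,du\Bigr].
\end{split}
\end{equation}
The reflection $(u,g(s),c)\mapsto(-u,-g(-s),-c)$ exchanges $\cT_+$ and $\cT_-$, so all that is said below about $\cT_+$ has a counterpart for $\cT_-$.

The main part of $\cT_+$ is a half derivative of $g$. With $\omega(r)=g(y)-g(y-r)$, set
\[
\cD g(y)=\int_0^y\frac{g'(s)}{\sqrt{y-s}}\,ds=\frac{g(y)}{\sqrt y}+\frac12\int_0^y\frac{\omega(r)}{r^{3/2}}\,dr .
\]
Then
\begin{equation}\label{split}
\sqrt2\,(g(y)-c)^{5/2}\,\cT_+=Q[g](y,c)-\cD g(y),
\end{equation}
where
\[
Q[g]=\frac{(g(y)-c)^{3/2}}{\sqrt E}+\frac{g(y)}{\sqrt y}-\frac12\int_0^y\frac{\omega(r)}{r^{3/2}}\Bigl[\Bigl(\frac{g(y)-c}{m(r)-c}\Bigr)^{3/2}-1\Bigr]dr .
\]

\begin{lemma}\label{lem:Q}
Let $g\in\cC^1$ and $1/2\le y\le Y$. With constants depending on $Y$ and on an upper bound for $g(y)$, the following hold.
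\begin{itemize}
\item[(i)] $|\pa_cQ|\le C(1+\cD g(y))$ and $|\pa_yQ|\le C(1+\max_{[0,y]}g')(1+\cD g(y))$.
\item[(ii)] If $g_1,g_2$ are $K$-Lipschitz, then $|Q[g_1]-Q[g_2]|\le C_K\max_{[0,y]}|g_1-g_2|$.
\item[(iii)] If $g\in\cC^{n,\alpha}$, with $n\ge1$ and $0\le\alpha<1$, then $Q[g]\in\cC^{n,\alpha}$.
\end{itemize}
\end{lemma}

\begin{proof}
The integrand in $Q$ equals $r^{-3/2}\,\omega\,\tilde\omega\,B(g(y),m,c)$, where $B$ is smooth and $\tilde\omega=g(y)-m\in[0,\omega]$. The $y$-derivatives of $\omega$, $\tilde\omega$ and $m$ are bounded by $\max g'$, and $\int_0^yr^{-3/2}\omega\le2\cD g(y)$. This gives (i). For (ii), the difference of the integrands is at most $C_Kr^{-1/2}\max|g_1-g_2|$.

For (iii), differentiate the integrand $n$ times. In each term, at least one of $\omega,\tilde\omega$ is differentiated at most $n-1$ times, and that factor equals $r$ times a weighted average of a derivative of $g$ of order at most $n$. So each term is $r^{-1/2}$ times a function bounded in $\cC^{0,\alpha}$, uniformly in $r$. The terms coming from the upper limit of integration are smooth functions of $y$, $c$, $G(y)$ and derivatives of $g$ of order less than $n$.
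\end{proof}

Suppose that $g$ is known on the negative half-line, and that a function $c(y)$ is given. Let $\beta(y,z)$ be the value of $\cT_-$ for the parameter $c(y)$ and the energy $z-c(y)y$. By \eqref{split}, the orbit with parameter $c(y)$ and right turning point $y$ has $\cT=0$ if and only if
\[
\cE[g](y):=Q[g](y,c(y))+\sqrt2\,(g(y)-c(y))^{5/2}\beta(y,G(y))-\cD g(y)=0 .
\]
This is an Abel equation for $g$, whose approximate solutions can be corrected.

\begin{lemma}\label{lem:abel}
Let $1\le y_0<Y$, and let $\bar g\in\cC^1([0,Y])$ have primitive $\bar G$. Assume that $\bar g$ is smooth on $[0,y_0]$, and that on $[y_0,Y]$ we have $\bar g'>0$ and $\cD\bar g$ is Lipschitz. For every $K$ there exist $e_0,C>0$ with the following property.

Let $c$ and $\beta$ be smooth and $K$-Lipschitz, with $|c|\le1/10$ and $|\beta|\le K$, for $y\in[y_0,Y]$ and $|z-\bar G(y)|\le1/K$. Suppose that they extend smoothly to a left neighbourhood of $y_0$ in which $\cE[\bar g]=0$. Put $e(y)=\max_{[y_0,y]}|\cE[\bar g]|$, and let $y_1\in(y_0,Y]$ satisfy $e(y_1)\le e_0$. Then there is $g\in\cC^\infty([0,y_1])$, equal to $\bar g$ on $[0,y_0]$, such that
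\[
\cE[g]=0,\qquad g'>0,\qquad|g(y)-\bar g(y)|\le Ce(y)\qquad\text{on }[y_0,y_1].
\]
\end{lemma}

\begin{proof}
Let $Jf(y)=\frac1\pi\int_{y_0}^yf(s)(y-s)^{-1/2}ds$, extended by $0$ for $y\le y_0$. If $f$ is Lipschitz and $f(y_0)=0$, then $Jf\in\cC^1$, $(Jf)'=Jf'$ and $\cD Jf=f$. Moreover
\begin{equation}\label{interp}
\|(Jf)'\|_\infty\le C\,\|f\|_\infty^{1/2}\|f'\|_\infty^{1/2}.
\end{equation}
To see this, split the integral $Jf'$ at $y-s=\|f\|_\infty/\|f'\|_\infty$ and integrate the far part by parts.

We look for $g=\bar g+w$ with $w=Jf[w]$, where $f[w]=\cE[\bar g+w]+\cD w$. Let $\mathcal W$ be the set of $\cC^1$ functions vanishing on $[0,y_0]$ with $\|w'\|_\infty\le\rho$, where $\rho<\min_{[y_0,Y]}\bar g'$ is small. The term $\cD w$ cancels in $f[w]$. Hence Lemma \ref{lem:Q} gives, on $\mathcal W$,
\[
f[w](y_0)=0,\qquad\|f[w]'\|_\infty\le C,\qquad|f[w]-f[\tilde w]|(y)\le C\max_{[y_0,y]}|w-\tilde w| .
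\]
Set $w_0=0$ and $w_{j+1}=Jf[w_j]$. As long as $w_0,\dots,w_j\in\mathcal W$, iterating the last inequality yields
\[
|w_{j+1}-w_j|(y)\le C^{j+1}e(y)\big/\Gamma\bigl(\tfrac{j+3}2\bigr).
\]
These bounds are summable, so $|w_j(y)|\le Ce(y)$ and $\|f[w_j]\|_\infty\le Ce_0$. By \eqref{interp}, $\|w_{j+1}'\|_\infty\le C\sqrt{e_0}\le\rho$ if $e_0$ is small. The iterates thus remain in $\mathcal W$ and, again by \eqref{interp}, converge in $\cC^1$ to a solution.

The equation $\cE[g]=0$ holds on an interval containing $y_0$ in its interior, and $\cD g$ is smooth on $(0,y_0]$. By Lemma \ref{lem:Q}(iii), if $g\in\cC^{n,\alpha}$ then $\cD g\in\cC^{n,\alpha}$ locally on $(0,y_1]$. Abel's formula reads $g(y)=\frac1\pi\int_0^y\cD g(s)(y-s)^{-1/2}ds$. Away from $0$, this operator raises H\"older regularity by any amount less than $1/2$ (see \cite[\S3]{SKM}). By iteration, $g$ is smooth.
\end{proof}

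\section{Construction of the reaction term}\label{sec:g}

The \emph{action} of an orbit of \eqref{aut} is the area it encloses in the plane $(u,\dot u)$. Fix $\eps\le1/10$ and let $r_0=\eps/4$.

We first define $g$ on $[-1,1]$, by the classical device of shearing a parabolic well. Take an odd $f\in\cC_c^\infty((-r_0,r_0)\setminus\{0\})$ with $\int_0^{r_0}f=0$, whose maximum equals $1$ and is attained at a single, non-degenerate point. Let $k$ be the even function with $k'=f/X^2$ which vanishes for $|X|\ge r_0$. The function $1/X+k$ is non-increasing on each half-line and equals $1/X$ for $|X|\ge r_0$. So it has the sign of $X$, that is $1+Xk>0$. Consequently $u=X+\int_0^Xsk(s)\,ds$ is a change of variable, and it is the identity for $|X|\ge r_0$. Setting $G(u)=X^2/2$, we get
\[
g=\frac X{1+Xk},\qquad g'=\frac{1-f}{(1+Xk)^3}.
\]
Thus $g(u)=u$ for $r_0\le|u|\le1$, and \eqref{norm} holds. The derivative $g'\ge0$ vanishes at a single point $u_0\in(-r_0,r_0)$, where $g'''(u_0)>0$. For $c=0$, an orbit of energy $E\le1/2$ has period $\int_0^{2\pi}(1+Xk)\,d\theta$, with $X=\sqrt{2E}\sin\theta$. This equals $2\pi$, since $Xk$ is odd. The action is therefore $2\pi E$.

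\begin{definition}
A bounded open interval $W\subset(0,+\infty)$ is a \emph{window with parameter $c$} if the orbits of \eqref{aut} with action in $W$ all have the same period and all meet the line $u=u_0$.
\end{definition}

For example, $(\pi r_0^2,\pi)$ is a window with parameter $0$.

\begin{proposition}\label{prop:g}
The function $g$ has a smooth extension to $\R$, with $g'>0$ and $|g|\le3/2$ outside $[-1,1]$, such that every $a>\pi r_0^2$ lies in a window with some parameter $c(a)$, where $|c(a)|\le\eps/2$ and $c(a)\to0$ as $a\to+\infty$.
\end{proposition}

We extend $g$ by stages. A \emph{stage} $(x_0,y_0,c_0)$ consists of a smooth extension to $[x_0,y_0]\supset[-1,1]$, with $g'>0$ and $|g|<3/2$ where $|u|\ge1$, and of a number $|c_0|\le1/10$. We require $x_0,y_0$ to be the turning points of an orbit with parameter $c_0$, and $\cT$ to vanish on this orbit and on all slightly smaller ones. The action of the stage is the action of that orbit. Thus $(-1,1,0)$ is a stage, with action $\pi$.

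\begin{lemma}\label{lem:stage}
Let $(x_0,y_0,c_0)$ be a stage with action $a_0$, let $\bar c\ne c_0$ with $|\bar c|\le1/10$, and let $\eta>0$. Then $g$ extends to a stage $(x_1,y_1,c_1)$, with action $a_1$, such that:
\begin{itemize}
\item $c_1$ lies between $c_0$ and $\bar c$, and $|c_1-\bar c|<\eta$;
\item $g$ varies by less than $\eta$ on $[x_1,x_0]$ and on $[y_0,y_1]$;
\item every $a\in[a_0,a_1)$ lies in a window whose parameter is between $c_0$ and $c_1$, and whose orbits satisfy $x_1\le u\le y_1$.
\end{itemize}
\end{lemma}

\begin{proof}
By reflection we may assume $\bar c>c_0$. We reduce $\eta$ so that $\eta<\bar c-c_0$ and $\max|g|+\eta<3/2$. The plan is to let $c$ and the right turning point grow while the left one hardly moves. In this way a single small step of $g$, placed next to $x_0$, cancels $\cT$ on all the orbits involved.

\medskip\noindent\textbf{Step 1)} \emph{The constant extension.}
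Extend $g$ by the constant $g(y_0)$ on $[y_0,+\infty)$. For $c\in[c_0,\bar c]$ consider the orbit with left turning point $x_0$, and let $F_0(c)=\sqrt2\,(c-g(x_0))^{5/2}\cT$. We have $F_0(c_0)=0$, and we claim that $F_0$ is strictly increasing.

Write $\gamma_-=c-g(x_0)$ and $\gamma_+=g(y_0)-c$; both lie in $(0,8/5]$. By \eqref{twist},
\begin{multline*}
F_0=\frac{\sqrt2\,\gamma_-^{3/2}}{\gamma_+v(0)}\Bigl[g(y_0)-g(x_0)-\int_0^{y_0}\bigl(g(y_0)-g(u)\bigr)\frac{\gamma_-v(0)}{v(u)^3}\,du\\
-\int_{x_0}^0\bigl(g(u)-g(x_0)\bigr)\frac{\gamma_+v(0)}{v(u)^3}\,du\Bigr].
\end{multline*}
Here $v(u)^2=2(u-x_0)(c-\nu(u))$, where $\nu(u)$ is the mean of $g$ on $[x_0,u]$. The function $\nu$ is increasing, $\nu\ge g(x_0)$, and $\nu(0)\le-1/2$ by \eqref{norm}. The logarithmic $c$-derivatives of the two integrands are, respectively,
\begin{gather*}
\frac1{\gamma_-}+\frac1{2(c-\nu(0))}-\frac3{2(c-\nu(u))}<0\qquad(u>0),\\
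-\frac1{\gamma_+}+\frac1{2(c-\nu(0))}-\frac3{2(c-\nu(u))}\le-\frac58+\frac54-\frac{15}{16}<0 .
\end{gather*}
So the bracket increases strictly from $0$. The factor in front of it is positive, and its logarithmic derivative is at least $\frac{15}{16}+\frac58-\frac54>0$. The claim follows.

\medskip\noindent\textbf{Step 2)} \emph{An increasing extension on the right.}
Let $\hat g$ be a smooth extension of $g|_{[x_0,y_0]}$ to $\R$, with $\hat g'$ bounded and positive outside $[x_0,y_0]$. For small $\lambda>0$, extend $g$ to the right by the $\cC^1$ function $\bar g$ with
\[
\bar g'(u)=\max\bigl\{\hat g'(u)-\lambda^{-1}\sqrt{u-y_0},\ \lambda\bigr\},\qquad u\ge y_0 .
\]
Locally $|\bar g''|\le C_\lambda(u-y_0)^{-1/2}$, so $\cD\bar g$ is locally Lipschitz on $[y_0,+\infty)$. As $\lambda\to0$, the functions $\bar g$ are equi-Lipschitz and tend locally uniformly to the extension of Step 1. By dominated convergence, the corresponding functions $F_\lambda$ tend to $F_0$ uniformly on $[c_0,\bar c]$.

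We claim that $F_\lambda\ge0$ for small $\lambda$. It suffices to check this in a neighbourhood of $c_0$ independent of $\lambda$. The right turning point $y$ satisfies $y-y_0\asymp c-c_0$, and $\cT=0$ for $c=c_0$. By \eqref{split} and Lemma \ref{lem:Q}(i), uniformly in $\lambda$,
\begin{align*}
\sqrt2\,(\bar g(y)-c)^{5/2}\cT&=\cD\bar g(y_0)-\cD\bar g(y)+O(y-y_0)\\
&=\int_{y_0}^y\frac{\hat g'(s)-\bar g'(s)}{\sqrt{y-s}}\,ds+O(y-y_0).
\end{align*}
Given $N$, we have $\hat g'-\bar g'\ge N\sqrt{s-y_0}$ on a fixed right neighbourhood of $y_0$, for all small $\lambda$. There the integral is at least $\frac\pi2N(y-y_0)$, and a large $N$ proves the claim.

Let $Y$ exceed by $2$ the right turning points of Step 1. We fix $\lambda$ so small that these points move by less than $1/2$, that $\bar g(Y)-g(y_0)<\eta/2$, and that
\begin{equation}\label{Flambda}
F_\lambda\ge0,\qquad F_\lambda(\bar c)>\max_{[c_0,\bar c-\eta]}F_\lambda .
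\end{equation}

\medskip\noindent\textbf{Step 3)} \emph{A small step on the left.}
For $M$ large, set $\bar g(u)=\hat g(u)-M(x_0-u)^{3/2}$ for $u\le x_0$. Let $F(s,c)$ be the value of $\sqrt2\,(c-\bar g(x))^{5/2}\cT$ on the orbit with parameter $c$ and left turning point $x=x_0-s$. Thus $F(0,\cdot)=F_\lambda$. We restrict to $0\le s\le(1+\max F_\lambda)/M$.

In the reflected form of \eqref{split}, the new term adds exactly $\frac{3\pi}4Ms$ to the half derivative, which therefore remains $O(1)$ as $M\to\infty$. Also, $\bar g$ is bounded and $\bar g'=O(\sqrt M)$ in this range, while $\cT_+$ is Lipschitz in $(s,c)$ uniformly in $M$. Lemma \ref{lem:Q}(i) gives, almost everywhere,
\[
\pa_sF=-\tfrac{3\pi}4M+O(\sqrt M),\qquad\pa_cF=O(1).
\]
Hence $F(\cdot,c)$ has a unique zero $s(c)\ge0$ in this range. It satisfies $s(c_0)=0$ and $s'=O(1/M)$, and $\frac{3\pi}4Ms\to F_\lambda$ uniformly. By \eqref{Flambda}, for $M$ large $s$ attains its maximum at some $c_1>\bar c-\eta$. Put $x^*=x_0-s(c_1)$.

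The right turning point $y(c)$ of the orbit with $x=x_0-s(c)$ satisfies
\[
(\bar g(y)-c)\,y'=y-x+(c-\bar g(x))\,s' .
\]
So, for $M$ large, it is increasing and bi-Lipschitz. Let $\gamma:[y_0,y^*]\to[c_0,c_1]$ be its inverse on $[c_0,c_1]$. We fix $M$ so large that also $y^*+1\le Y$ and $g(x_0)-\bar g(x^*)<\eta/2$. To sum up, $\cT=0$ on the orbits with right turning point $y$ and parameter $\gamma(y)$, and their left turning points lie in $[x^*,x_0]$.

\medskip\noindent\textbf{Step 4)} \emph{Replacing $\gamma$ by a staircase.}
Regard the action as a function $a(y,c)$ of the right turning point and the parameter. Then
\[
\pa_ya=(g(y)-c)\,\tau,\qquad\pa_ca=-\oint(y-u)\,dt .
\]
Consider orbits with $1\le y\le Y$ and $x\le-1/2$, along which $|g|\le3/2$. They spend time at least $1$ in $\{u<0\}$, and their period is bounded in terms of $Y$. So there is $\Lambda$, depending only on $Y$ and $\gamma$, such that
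\begin{equation}\label{overlap}
\Lambda>\|\gamma'\|_\infty,\qquad\pa_ya+\Lambda\,\pa_ca<0 .
\end{equation}
Divide $[y_0,y^*]$ into $j$ equal pieces. In the middle of a piece on which $\gamma$ increases by $\Delta$, mark a \emph{gap} of length $\Delta/\Lambda$. Let $c^j$ be a smooth, non-decreasing, $2\Lambda$-Lipschitz function on $\R$, locally constant outside the gaps and equal to $\gamma$ at the division points. Then $c^j\to\gamma$ uniformly on $[y_0,y^*]$.

On the left, define $g^j$ by replacing $s_+^{3/2}$, where $s=x_0-u$, with its convolution with a mollifier supported in $[0,1/j]$. This is a smooth extension of $g$ with positive derivative, and it converges to $\bar g$ in $\cC^1_{\rm loc}$. The half derivative of the mollified term is the mollification of $\frac{3\pi}4Ms_+$. By \eqref{split} and Lemma \ref{lem:Q}, the corresponding functions $\cT_-$ of $(E,c)$ are smooth, and they are equi-Lipschitz and uniformly convergent on compact sets.

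Therefore $c^j$ and the associated $\beta^j$ satisfy the assumptions of Lemma \ref{lem:abel} on $[y_0,y^*+1]$, with $K$ independent of $j$ for $j$ large. The error $\cE[\bar g]$ vanishes just to the left of $y_0$, by the definition of stage. It tends to $0$ uniformly on $[y_0,y^*]$, by Step 3, and it is equi-Lipschitz on $[y_0,y^*+1]$. Take $y_1=y^*+d$, with $d$ small and then $j$ large. Lemma \ref{lem:abel} defines $g^j$ on $[y_0,y_1]$, smooth across $y_0$, with positive derivative and with variation less than $\eta$. Moreover $\cT=0$ on all the orbits $(y,c^j(y))$, and $g^j\to\bar g$ uniformly on $[y_0,y^*]$.

Let $x_1$ be the left turning point of the orbit $(y_1,c_1)$. For $y\le y^*$, the left turning points converge uniformly to $x_0-s(\gamma(y))\ge x^*$. While $y$ runs through $[y^*,y_1]$, the left turning point $x$ moves to the left with speed $(g^j(y)-c_1)/(c_1-g^j(x))$. This speed is at most $2$, so $x_1\ge x^*-2d-o(1)$, and for $d$ small $g^j$ varies by less than $\eta$ on $[x_1,x_0]$. In turn the speed is at least $1/2$, so $x_1\le x^*-d/2+o(1)$. Thus, for $j$ large, $x_1<x_0$ and all these orbits satisfy $x_1\le u\le y_1$. We take $g=g^j$ on $[x_1,y_1]$.

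Each interval on which $c^j$ is constant gives a window. The first window contains $a_0$, and the last one ends at $a_1$. The two ends of a gap are joined, in the plane $(y,c)$, by a segment of slope $\Lambda$, along which the action decreases by \eqref{overlap}. So each window begins before the previous one ends, and together they cover $[a_0,a_1)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:g}]
Starting from $(-1,1,0)$, apply Lemma \ref{lem:stage} repeatedly, using $\bar c=(-1)^n\eps/(2n)$ and $\eta=2^{-n}\eps/4$ at the $n$-th step. We obtain stages $(x_n,y_n,c_n)$ with $\eps/(4n)\le(-1)^nc_n\le\eps/(2n)$, so that $\sum|c_{n+1}-c_n|=\infty$.

Now $c_n=(G(y_n)-G(x_n))/(y_n-x_n)$ is a Lipschitz function of $(x_n,y_n)$, and both sequences are monotone. Hence $y_n-x_n\to\infty$. Since $\frac25|u|\le G(u)-cu\le\frac85|u|$ for $|u|\ge1$, the numbers $|x_n|$ and $y_n$ are comparable, and both diverge. So $g$ is defined on $\R$, and the actions of the stages tend to infinity. Later stages do not affect the windows already constructed, and the proposition follows.
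\end{proof}

\section{Construction of the forcing term}\label{sec:p}

Let $g$ be given by Proposition \ref{prop:g}. For $z=(u,v)$ in the phase plane, where now $v=\dot u$, let $I_c(z)$ be the action of the orbit of \eqref{aut} through $z$, and let $\tau_c(a)$ be the period of the orbit of action $a$. We write $I=I_0$ and $N_a=\{I\le a\}$; this is a convex compact neighbourhood of the origin. When $c$ is fixed, $\Phi_t$ denotes the flow of \eqref{aut}.

A \emph{forcing} is a piecewise continuous function $p$ on a compact interval. Its \emph{map} is the symplectic diffeomorphism of the plane which sends the initial state of \eqref{eq} to the final one. Concatenating forcings composes their maps. We begin with some standard averaging (compare \cite[\S52]{Ar}).

\begin{lemma}\label{lem:aver}
Let $|c|,|c'|\le1/10$.
\begin{itemize}
\item[(i)] Given $0<a_-<a_+$ and $\delta>0$, there is a forcing with values between $c$ and $c'$ whose map $\Psi$ satisfies $|I_{c'}\circ\Psi-I_c|<\delta$ on $\{a_-\le I_c\le a_+\}$.
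\end{itemize}
Let $q$ be a $T$-periodic trigonometric polynomial, and let $\Psi_n$ be the map of the forcing $c+q(t)/n$ on $[0,nT]$.
\begin{itemize}
\item[(ii)] If $\tau_c(a)/T\notin\Q$, then $I_c\circ\Psi_n-I_c\to0$ uniformly near $\{I_c=a\}$.
\item[(iii)] If $\Phi_T$ is the identity on an open set $U$, then $\Psi_n$ tends to the time-one map of the Hamiltonian $h_q=-\int_0^Tq(t)\,u\circ\Phi_t\,dt$, uniformly on every compact set whose $h_q$-trajectories stay in $U$ up to time one.
\end{itemize}
\end{lemma}

\begin{proof}
We use action-angle variables, with angle $\theta$ and frequency $\omega=2\pi/\tau_c$. In (ii) we have $\frac d{dt}I_c=q(t)\,\pa_vI_c/n$, and $\pa_vI_c=\tau_cv$ has zero mean in $\theta$. The divisors $k\omega+2\pi j/T$, with $k\ne0$ and $j$ in a finite set, stay away from zero near the level $a$. So Fourier series give there a smooth periodic solution $w$ of $\pa_tw+\omega\pa_\theta w=q\,\pa_vI_c$. Then $\frac d{dt}(I_c-w/n)=O(n^{-2})$, and $I_c$ changes by $O(1/n)$ in time $nT$.

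For (i), let the parameter vary linearly over a time $n$. The function $\pa_cI_c=\oint u\,dt-\tau_cu$ has zero mean in $\theta$, and the same argument applies, with divisors $k\omega$.

In (iii), the map over one period is $\mathrm{id}+X_{h_q}/n+O(n^{-2})$ on compact subsets of $U$, where $X_{h_q}$ is the Hamiltonian vector field. The statement is then the convergence of Euler's scheme.
\end{proof}

The point $u_0$ was introduced for the sake of the next lemma. We use the bracket $\{f,h\}=f_uh_v-f_vh_u$.

\begin{lemma}\label{lem:lie}
Let $W$ be a window with parameter $c$, and let $\Omega=\{I_c<a\}$ with $a\ge\sup W$. Let $\mathfrak L$ be the smallest closed Lie subalgebra of $\cC^\infty(\Omega)$ containing $u\circ\Phi_t$ for all $t\in\R$. Then $\mathfrak L$ contains every smooth function with compact support in $\{I_c\in W\}$.
\end{lemma}

\begin{proof}
The algebra is invariant under composition with $\Phi_t$, hence under the derivation $Z=v\pa_u-(g-c)\pa_v$. It contains
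\begin{gather*}
v=Zu,\qquad g-c=-Zv,\qquad g'v=Z(g-c),\\
g'=\{g-c,v\},\qquad g'^2=\{g-c,g'v\}.
\end{gather*}
If $\phi(u)$ and $\xi(u)v$ belong to $\mathfrak L$, then so does
\[
Z\{\phi,\xi v\}-\tfrac12\{\phi,Z(\xi v)\}=\phi''\xi v .
\]
Take $\phi=g-c$, $g'$, $g'^2$ repeatedly, starting from $\xi=1$. With $\Gamma=(g'',g''',g'g''')$, we obtain $F(\Gamma(u))\,v\in\mathfrak L$ for every polynomial $F$, and therefore for every smooth $F$ on $\R^3$.

We have $\Gamma'(u_0)\ne0$. Also, $\Gamma(u)=\Gamma(u_0)$ forces $g'(u)=0$, that is $u=u_0$. Since $\Omega$ is bounded, there is an open interval $J\ni u_0$ such that each $\xi\in\cC_c^\infty(J)$ agrees on $\Omega$ with some $F\circ\Gamma$. For such $\xi$, both $\xi v$ and $\xi=\{u,\xi v\}$ belong to $\mathfrak L$.

For $\phi,\xi\in\cC_c^\infty(J)$,
\[
\{\phi,Z^{k+1}\xi\}=(k+1)\,\phi'\xi^{(k+1)}v^k+\text{terms of lower degree in }v,
\]
and all the coefficients are in $\cC_c^\infty(J)$. Every $\zeta\in\cC_c^\infty(J)$ has the form $\phi'\xi^{(k+1)}$. Indeed, choose $\xi^{(k+1)}=1$ on the support of $\zeta$, and let $\phi'-\zeta$ be supported in a part of $J$ where $\xi$ vanishes. By induction, $\zeta v^k\in\mathfrak L$ for all $k$. By density, $\mathfrak L$ contains all the functions with compact support in $\Omega\cap\{u\in J\}$. Every orbit of the window meets this set, so the invariance under $\Phi_t$ and a partition of unity complete the proof.
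\end{proof}

\begin{lemma}\label{lem:window}
Let $W$ be a window with parameter $c$, and let $\phi$ be the time-one map of a smooth Hamiltonian $h$ with compact support in $\{I_c\in W\}$. Given $0<a_-<a_+$ and $\delta>0$, there is a forcing with $|p-c|<\delta$ whose map is $\chi\circ\phi$, where $|I_c\circ\chi-I_c|<\delta$ on $\{a_-\le I_c\le a_+\}$.
\end{lemma}

\begin{proof}
Let $\tau_*$ be the period on $W$. Call a level $a$ \emph{resonant} if $\tau_c/\tau_*$ is a rational constant near $a$, and \emph{non-resonant} if $\tau_c(a)/\tau_*\notin\Q$. By continuity of $\tau_c$, every interval contains a level of one of these kinds. Let $\eta<\min\{\delta/2,a_-/4\}$. Choose such levels $a_1<\dots<a_m$, with $a_-/2<a_1<a_-$, $a_m>a_+$ and $a_{i+1}-a_i<\eta$, and put $S_i=\{I_c=a_i\}$.

Let $U$ be the union of $\{I_c\in W\}$ and of thin invariant annuli around the resonant $S_i$. Let $T$ be a common multiple of the finitely many periods occurring in $U$. Then $\Phi_T$ is the identity on $U$.

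Call $f\in\cC^\infty(U)$ \emph{attainable} if each map of its local flow in $U$ is, on compact subsets of its domain, a uniform limit of finite compositions of local flows in $U$ of functions $h_q$. The attainable functions form a closed set, by continuous dependence. They form a Lie algebra, by the classical product formulas for local flows: the flows of $f_1+f_2$ and of $\pm\{f_1,f_2\}$ at time $s>0$ are the locally uniform limits of
\[
\bigl(\varphi^{f_1}_{s/n}\varphi^{f_2}_{s/n}\bigr)^n\qquad\text{and}\qquad\bigl(\varphi^{f_1}_{-t}\varphi^{f_2}_{-t}\varphi^{f_1}_{t}\varphi^{f_2}_{t}\bigr)^n,\quad t=\sqrt{s/n}.
\]
On $U$ the function $u\circ\Phi_t$ is $T$-periodic in $t$. So it is a limit of functions $h_q$, with $-q$ a translated Fej\'er kernel, and it is attainable. By Lemma \ref{lem:lie}, applied with $\Omega\supset U$, $h$ is attainable.

Approximate $\phi$ by a finite composition of time-one maps of functions $h_q$, on the union of the compact sets $\phi^{-1}(S_i)\subset U$ with $a_i$ resonant. Then replace each factor with the map $\Psi_n$ of Lemma \ref{lem:aver}, for $n$ large. This gives a forcing with $|p-c|<\delta$, whose map we write as $\chi\circ\phi$. We can arrange that
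\[
\chi(S_i)\subset\{|I_c-a_i|<\eta\}\qquad\text{for every }i .
\]
For resonant levels this follows from Lemma \ref{lem:aver}(iii). For non-resonant levels it follows from Lemma \ref{lem:aver}(ii), since they lie outside $W$ and so $\phi^{-1}(S_i)=S_i$.

The disc bounded by $\chi(S_i)$ has area $a_i>2\eta$, so it cannot lie inside the above annulus. Consequently
\[
\{I_c\le a_i-\eta\}\subset\chi(\{I_c\le a_i\})\subset\{I_c\le a_i+\eta\}.
\]
These inclusions give $|I_c\circ\chi-I_c|<2\eta$ on $\{a_-\le I_c\le a_+\}$.
\end{proof}

Set $\bar\eps(a)=\sup_{a'\ge a}|c(a')|$. Then $\bar\eps(a)\le\eps/2$, and $\bar\eps(a)\to0$ as $a\to+\infty$.

\begin{proposition}\label{prop:push}
Let $a>\pi r_0^2$, and let $D=\Xi(N_b)$ be disjoint from $N_a$, where $\Xi$ is a symplectic diffeomorphism of the plane. For all $a',\delta>0$ there is a forcing with $|p|\le\bar\eps(a)+\delta$ whose map $\Psi$ satisfies $\Psi(D)\cap N_{a'}=\emptyset$.
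\end{proposition}

\begin{proof}
The maps $\Xi_t(z)=e^t\,\Xi(e^{-t}z)$, $t\ge0$, form a Hamiltonian isotopy. By convexity, $\Xi_t(N_b)\subset e^tD$. This set is disjoint from $e^tN_a$, which contains $N_a$ and, for $t$ large, also $N_{a'}$. Cutting off the Hamiltonian away from the track of $D$, we obtain a Hamiltonian isotopy, compactly supported in $\{I>a\}$, which moves $D$ off $N_{a'}$.

Finitely many windows cover the values of $I$ on its support. Split the Hamiltonian by a partition of unity, freeze time on short intervals, and use the first product formula above. Since disjointness is an open condition, we find maps $\phi_1,\dots,\phi_m$ with
\[
\phi_m\cdots\phi_1(D)\cap N_{a'}=\emptyset .
\]
Here $\phi_j$ is the time-one map of a Hamiltonian $h_j$ with compact support in $\{I\in W_j\}$, and $W_j$ is a window whose parameter has modulus at most $\bar\eps(a)$. Fix an annulus $\mathcal N=\{a_-\le I\le a_+\}$, with $a_->0$, containing $D$ and all these supports. Each $\phi_j$ leaves $\mathcal N$ invariant.

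We prove by induction on $j$ that there are forcings with $|p|\le\bar\eps(a)+\delta$ whose maps have the form $\psi_j\phi_j\cdots\phi_1$, with $|I\circ\psi_j-I|$ as small as we wish on $\mathcal N$. The case $j=0$ is trivial, and the case $j=m$ gives the proposition.

Let $c$ be the parameter of $W_{j+1}$. Let $A$ and $B$ be the maps of Lemma \ref{lem:aver}(i) for the passages from $0$ to $c$ and from $c$ to $0$. If the errors are small enough, the Hamiltonian $h_{j+1}\circ(A\psi_j)^{-1}$ has compact support in $\{I_c\in W_{j+1}\}$. Its time-one map is $A\psi_j\phi_{j+1}(A\psi_j)^{-1}$. Apply Lemma \ref{lem:window} to it, and concatenate the four forcings. The resulting map is
\[
B\,\bigl[\chi A\psi_j\phi_{j+1}(A\psi_j)^{-1}\bigr]\,A\,\psi_j\phi_j\cdots\phi_1=(B\chi A\psi_j)\,\phi_{j+1}\cdots\phi_1 .
\]
We take $A$, $\chi$, $B$ accurate on the range of actions $[a_-/2,2a_+]$. Then $\psi_{j+1}=B\chi A\psi_j$ changes $I$ on $\mathcal N$ by at most the sum of four arbitrarily small errors.
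\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:no}]
We construct increasing intervals $[-s_n,t_n]$, numbers $a_n\to+\infty$, and a function $p$ whose map $\Psi_n$ over $[-s_n,t_n]$ satisfies
\begin{equation}\label{displ}
\Psi_n(N_{a_n})\cap N_{a_n}=\emptyset .
\end{equation}

To begin, take $p=\eps$ on $[0,\pi]$. On $N_{\pi r_0^2}$ we have $|u|,|v|\le r_0$, and on $[-1,1]$ we have $|g(u)-u|\le r_0$. By variation of constants for $\ddot u+u$, a solution starting in $N_{\pi r_0^2}$ keeps $|u|\le3\eps<1$ and reaches $u(\pi)\ge2\eps-3r_0>r_0$. By compactness, \eqref{displ} holds for $n=1$ with some $a_1>\pi r_0^2$. We set $a_{n+1}=a_n+1$.

Assume \eqref{displ}, and use Proposition \ref{prop:push} with $a=a_n$, $a'=a_{n+1}$ and $\delta=\eps/(2n)$. It gives a forcing whose map $B$ moves $\Psi_n(N_{a_n})$ off $N_{a_{n+1}}$. We place this forcing after $t_n$. The disc $D=(B\Psi_n)^{-1}(N_{a_{n+1}})$ is then disjoint from $N_{a_n}$.

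Let $\mathcal R(u,v)=(u,-v)$; this reflection preserves $I$. A second application of the proposition gives a forcing whose map $A$ moves $\mathcal RD$ off $N_{a_{n+1}}$. The same forcing, reversed in time, has map $\mathcal RA^{-1}\mathcal R$, and we place it before $-s_n$. Then $\Psi_{n+1}=B\Psi_n\mathcal RA^{-1}\mathcal R$, and $\Psi_{n+1}^{-1}(N_{a_{n+1}})=\mathcal RA\mathcal RD$ is disjoint from $N_{a_{n+1}}$. This is \eqref{displ} for $n+1$.

Appending intervals on which $p=0$ does not change $I$, so we can arrange that $s_n,t_n\to+\infty$. The map of a forcing depends continuously on its $L^1$ class, uniformly on compact sets. Hence each piece, as soon as it is chosen, can be replaced by a smooth one with compact support in the interior of its interval and no larger supremum norm. The pieces added at the $n$-th step satisfy $|p|\le\bar\eps(a_n)+\eps/(2n)$. Thus $p$ is smooth, $\|p\|_\infty\le\eps$, and $p(t)\to0$ as $|t|\to\infty$.

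If a solution had $u\in L^\infty(\R)$, then $\ddot u$, and hence $\dot u$, would be bounded too. The solution would stay in some $N_{a_n}$ for all times, in contradiction with \eqref{displ}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AgCa} A.~Agrachev and M.~Caponigro, Controllability on the group of diffeomorphisms, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 26 (2009), 2503--2509.

\bibitem{Ah} S.~Ahmad, A nonstandard resonance problem for ordinary differential equations, \emph{Trans. Amer. Math. Soc.} 323 (1991), 857--875.

\bibitem{Ar} V.~I.~Arnold, \emph{Mathematical Methods of Classical Mechanics}, 2nd ed., Springer, 1989.

\bibitem{KPS} B.~Kazandjian, E.~Pozzoli and M.~Sigalotti, Orbits and attainable Hamiltonian diffeomorphisms of mechanical Liouville equations, arXiv:2509.24960.

\bibitem{KuOr} M.~Kunze and R.~Ortega, Complete orbits for twist maps on the plane, \emph{Ergodic Theory Dynam. Systems} 28 (2008), 1197--1213.

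\bibitem{La} A.~C.~Lazer, On Schauder's fixed point theorem and forced second-order nonlinear oscillations, \emph{J. Math. Anal. Appl.} 21 (1968), 421--425.

\bibitem{MaWa} J.~Mawhin and J.~R.~Ward, Bounded solutions of some second order nonlinear differential equations, \emph{J. London Math. Soc.} 58 (1998), 733--747.

\bibitem{Or} R.~Ortega, A boundedness result of Landesman--Lazer type, \emph{Differential Integral Equations} 8 (1995), 729--734.

\bibitem{OrRo} R.~Ortega and D.~Rojas, Periodic oscillators, isochronous centers and resonance, arXiv:1804.03127.

\bibitem{OrTi} R.~Ortega and A.~Tineo, Resonance and non-resonance in a problem of boundedness, \emph{Proc. Amer. Math. Soc.} 124 (1996), 2089--2096.

\bibitem{OrVe} R.~Ortega and G.~Verzini, A variational method for the existence of bounded solutions of a sublinear forced oscillator, \emph{Proc. London Math. Soc.} 88 (2004), 775--795.

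\bibitem{Ro} D.~Rojas, Resonance of bounded isochronous oscillators, arXiv:1906.11074.

\bibitem{SKM} S.~G.~Samko, A.~A.~Kilbas and O.~I.~Marichev, \emph{Fractional Integrals and Derivatives}, Gordon and Breach, 1993.

\bibitem{SoVe} N.~Soave and G.~Verzini, Bounded solutions for a forced bounded oscillator without friction, \emph{J. Differential Equations} 256 (2014), 2526--2558; arXiv:1306.0797.

\end{thebibliography}

\end{document}
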